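# Mechanically detected spin relaxation in a dipolar solid of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relaxation measurements by magnetic resonance force microscopy (MRFM) are interpreted with a one-spin theory of cyclic adiabatic inversion, although the spins of a solid are coupled. We derive the rotating-frame relaxation law from the many-body problem at high temperature, keeping the full three-dimensional dipolar interaction, the field gradient and spin-lattice relaxation. Let $\varepsilon$ bound the dipolar field, the non-adiabaticity and the relaxation rates, in units set by the r.f. field. In a homogeneous field, the law holds up to an error of order $\varepsilon$ and a parasitic rate of order $\gamma B_1e^{-c/\varepsilon}$. A gradient adds two explicit power-law rates. No constant depends on the number of spins, on their arrangement or on the total spread of Larmor frequencies, and no spin temperature is assumed.

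## 1 Introduction

Mechanical detection of magnetic resonance was proposed by Sidles [1] and applied to nuclei by Rugar *et al.* [2]. The cantilever is driven by sweeping the r.f. frequency back and forth through resonance, thousands of times in one measurement. The magnetization must stay locked to the effective field throughout, so that a minute loss per passage can spoil a relaxation measurement.

In 2000, Klein, Naletov and Alloul measured $T_1$ and $T_2$ mechanically in a small ammonium sulfate crystal [3]. They attributed the decay of the force in the adiabatic regime to spin-lattice relaxation in the rotating frame [4]. Their formula for the loss per cycle is of lowest order and is derived without spin-spin terms, which are then restored numerically as a static Lorentzian field. Miller and Markert later fitted the adiabatic threshold with a one-spin model [5]. Poggio *et al.* listed non-adiabaticity and spin-spin interactions among the causes of short signal lifetimes at low $B_1$ [6]. Pulse shapes have since been much improved [7,8].

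Rigorous results come from the theory of prethermalization [9,10]. Abanin *et al.* showed that a strong static field protects a dressed magnetization for an almost exponentially long time [9], and Gallone recently obtained an exponential time [11]. The closest result to ours is that of Ho and De Roeck, who allow a smooth drive of low frequency [12]. These theorems concern isolated systems with a uniform level spacing, or with a few such spacings. They also require absolutely summable couplings, as does the extension to power laws by Machado *et al.* [13]. For the dipolar interaction in three dimensions this sum grows as the logarithm of the number of spins, and the bounds become empty for a large sample. Ho, Protopopov and Abanin treated non-summable couplings of random sign, within linear response to the drive [14].

In this paper, we bound the distance between the many-body state and the one-spin prediction at all times, uniformly in the size of the sample. The level spacing may vary in time and take arbitrarily many values across the sample, and coupling to the lattice is included. To our knowledge, no such bound has been published for a dipolar solid. The method follows the normal forms of Refs. [9,12] and the optimal truncation of adiabatic expansions [15]. As in work on operator growth [16], we use the Frobenius norm and sort operators by the number of spins that they involve. Summability is replaced by a bound on the eigenvalues of the coupling matrix.

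Section 2 defines the model and states the result. Section 3 draws its consequences for relaxation measurements. The result is derived in Section 4, from estimates proved in two appendices.

## 2 The force signal

The sample contains $N$ identical spins $1/2$, at arbitrary positions whose mutual distances $r_{ij}$ are at least $a$. The offsets $\delta_i$ of their Larmor frequencies satisfy $|\delta_i-\delta_j|\le\gamma g\,r_{ij}$, where $g\ge0$ bounds the gradient. The r.f. field has amplitude $\omega_1=\gamma B_1$ and frequency deviation $\varphi(t)$. In the rotating frame, the Hamiltonian divided by $\hbar$ is

$$
H(t)=\tfrac12\sum_i\left[\omega_1\sigma_i^x+(\delta_i-\varphi(t))\sigma_i^z\right]+H_D, \tag{1}
$$

$$
H_D=\frac{\omega_Da^3}{8}\sum_{i<j}\frac{1-3\cos^2\vartheta_{ij}}{r_{ij}^3}\left(2\sigma_i^z\sigma_j^z-\sigma_i^x\sigma_j^x-\sigma_i^y\sigma_j^y\right). \tag{2}
$$

Here $\omega_D=\mu_0\gamma^2\hbar/4\pi a^3$, and $\vartheta_{ij}$ is the angle between the pair and the static field.

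As usual in the Curie regime, we work to first order in the equilibrium polarization $P$. The density matrix is $2^{-N}(1+PX)$, with $X$ traceless, and

$$
\dot X=-i[H,X]+\mathcal DX+S,\qquad S=\sum_i\Gamma_i^z\sigma_i^z . \tag{3}
$$

The operator $\mathcal D$ is a sum of one-spin terms. On site $i$, it annihilates the identity and multiplies $\sigma_i^{x},\sigma_i^{y}$ by $-\Gamma_i^x$ and $\sigma_i^z$ by $-\Gamma_i^z$. We assume

$$
1/T_{1z}\le\Gamma_i^z\le\Gamma_i^x\le1/T_{1x},
$$

where infinite times are allowed. A sample is called uniform when $\Gamma_i^z=1/T_{1z}$ and $\Gamma_i^x=1/T_{1x}$ for all $i$. Equation (3) then gives the equations of motion from which Appendix B of Ref. [3] starts, dipolar commutators included.

Operators are compared through $(A,B)=2^{-N}\mathrm{Tr}\,A^\dagger B$ and $\|A\|^2=(A,A)$. The force is $F=F_0N^{-1}\sum_i(\sigma_i^z,X)$, where $F_0$ is its value at thermal equilibrium.

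Two small parameters enter. The first is $\beta=ga/B_1$. The second is any number $\varepsilon>0$ such that

$$
\frac{\omega_D}{\omega_1}\le\varepsilon,\qquad \frac1{\omega_1T_{1x}}\le\varepsilon,\qquad |\dot\varphi(t)|\le\varepsilon\omega_1^2\ \text{ for }\ |\mathrm{Im}\,t|<\frac1{4\varepsilon\omega_1}, \tag{4}
$$

with $\varphi$ analytic in this strip. The sweep need not be periodic. For $\varphi=\Omega\sin\omega_mt$, the last condition holds when $\varepsilon$ exceeds both $\omega_m/\omega_1$ and $2\Omega\omega_m/\omega_1^2$.

The effective field on spin $i$ has magnitude $\omega_i=[\omega_1^2+(\delta_i-\varphi)^2]^{1/2}$ and polar angle $\theta_i$, with $\sin\theta_i=\omega_1/\omega_i$ and $\cos\theta_i=(\delta_i-\varphi)/\omega_i$. The one-spin theory predicts the locked state

$$
X_w=\sum_iw_i\,(\sin\theta_i\,\sigma_i^x+\cos\theta_i\,\sigma_i^z),
$$

$$
\dot w_i=-\Gamma_iw_i+\Gamma_i^z\cos\theta_i,\qquad \Gamma_i=\Gamma_i^z\cos^2\theta_i+\Gamma_i^x\sin^2\theta_i . \tag{5}
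$$

We take $|w_i(0)|\le1$, which implies $|w_i|\le1$ at later times. The steepness of the polarization profile is measured by a number $\ell$ such that

$$
|w_i-w_j|\le\ell\,|\delta_i-\delta_j|/\omega_1 \tag{6}
$$

at all times up to $t$.

The main result can now be stated. *There are absolute constants $c,C>0$ with the following property. Suppose that $X(0)=X_w(0)$, and put $t_*=\min(t,T_{1z})$. Then, for every $t\ge0$ and every integer $n$ with $1\le n\le c/\varepsilon$,*

$$
\frac{\|X(t)-X_w(t)\|}{\sqrt N}\le\mathcal E:=C\left[\varepsilon\left(1+\frac{t_*}{T_{1x}}\right)+\Lambda t_*\right], \tag{7}
$$

$$
\Lambda=\omega_1\left(\frac{\varepsilon n}{ec}\right)^{n+1}+\omega_D\,n^3\beta^{3/2}+\omega_D\,\ell\beta . \tag{8}
$$

For any other initial state, one adds $\|X(0)-X_w(0)\|/\sqrt N$ to $\mathcal E$. Since $\|\sum_i\sigma_i^z\|=\sqrt N$, the force obeys

$$
\Big|\frac{F(t)}{F_0}-\frac1N\sum_iw_i(t)\cos\theta_i(t)\Big|\le\mathcal E . \tag{9}
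$$

## 3 Relaxation measurements

We first consider a homogeneous field, $\beta=0$. The choice $n=\lfloor c/\varepsilon\rfloor$ gives

$$
\Lambda\le\omega_1e^{-c/\varepsilon}.
$$

Without lattice relaxation, the locked state thus survives to accuracy $O(\varepsilon)$ for a time $\varepsilon e^{c/\varepsilon}/\omega_1$, however large the crystal. Non-adiabatic and dipolar effects produce no cumulative loss at any finite order in $\varepsilon$, whether separately or together. With relaxation, and at a fixed ratio $T_{1z}/T_{1x}$, the error is $O(\varepsilon)$ *at all times* as long as $T_{1z}$ is below that exponential time. The local-field correction to the rotating-frame rate known from spin temperature theory [4] is of relative order $\varepsilon^2$ and lies within this error.

A gradient brings in the last two terms of Eq. (8). The second term comes from distant spins, whose level spacings differ enough to allow resonances. The third bounds spin diffusion along the polarization profile. Both involve only the change of field over one interatomic distance. The offsets of a large sample may therefore span many times $\omega_1$, as they do in MRFM.

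For a uniform sample with equal initial values $w_i(0)$, the number $\ell$ is easily found. The derivative $p=\partial w/\partial\delta$ vanishes initially. Since $|\partial\theta/\partial\delta|\le1/\omega_1$, Eq. (5) gives $|\dot p+\Gamma p|\le1/\omega_1T_{1x}$. One may thus take $\ell=t_*/T_{1x}$, and the third term disappears in the absence of relaxation.

For a sinusoidal sweep, the memory of the initial polarization decays at the period average of $\Gamma_i$. Writing $\sin^2\theta=\mathrm{Re}\,\omega_1/[\omega_1+i(\delta-\varphi)]$, we obtain for a uniform sample

$$
\frac1{\tau(\delta)}=\frac1{T_{1z}}+\left(\frac1{T_{1x}}-\frac1{T_{1z}}\right)\mathrm{Re}\,\frac{\omega_1}{\sqrt{(\omega_1+i\delta)^2+\Omega^2}} . \tag{10}
$$

This lies between the two limits used in Ref. [3]. By Eq. (9), it governs the interacting system within the error $\mathcal E$.

Klein *et al.* could not interpret their data near the surfaces of the crystal, where repolarization during the sweep does not cancel by symmetry. Equation (9) makes no use of symmetry, so the usual subtraction of a reference scan applies there too. Consider one run prepared with $w_i(0)=1-e^{-\Gamma_i^zt_d}$, corresponding to a recovery delay $t_d$, and another with $w_i(0)=0$. Their difference is

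$$
\frac{\Delta F(t)}{F_0}=\frac1N\sum_i\left(1-e^{-\Gamma_i^zt_d}\right)\cos\theta_i(t)\,e^{-\int_0^t\Gamma_i\,dt'},
$$

within $2\mathcal E$ when both runs satisfy Eq. (6). The repolarization has dropped out for every position of the slice, and the rates may vary smoothly with depth.

## 4 Quantitative estimates

In this section we derive Eq. (7). We construct an operator close to $X_w$ that almost solves Eq. (3), and then use the fact that the evolution is contracting. From here on $\omega_1=1$, and $C$ denotes absolute constants that may change from line to line.

A *string* is a product of Pauli operators on distinct sites, and its *weight* is the number of these sites. Let $\mathcal P_k$ be the span of the strings of weight at most $k$. We write $\mathrm{ad}_A=[A,\cdot\,]$ and

$$
|A|_k=\sup\{\|[A,B]\|:B\in\mathcal P_k,\ \|B\|=1\}.
$$

Each spin is rotated by $\theta_i$ about $y$, so that its effective field lies along $z$. The symbols $X$, $H$, $\mathcal D$ and $S$ now refer to this tilted frame. The state $X_w$ becomes $Z_w$, with the notation $Z_v=\sum_iv_i\sigma_i^z$.

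Fix $n$ and put $R=1/[4(n+2)^2]$. Appendix A defines a truncated interaction $H_D^R$ that couples only spins with $|\delta_i-\delta_j|\le R$. The Hamiltonian splits as $H=H_0+V+H_{\rm far}$, where

$$
H_0=\tfrac12\sum_i\omega_i\sigma_i^z,\qquad V=-\tfrac12\sum_i\dot\theta_i\sigma_i^y+H_D^R,\qquad H_{\rm far}=H_D-H_D^R,
$$

and the dipolar terms are understood to be tilted. Since $|\dot\theta_i|\le\varepsilon$, Appendix A gives

$$
|V|_k+|V+H_{\rm far}|_k\le C\varepsilon k,\qquad \|H_{\rm far}\|\le C\omega_Dn^3\beta^{3/2}\sqrt N . \tag{11}
$$

Appendix B constructs linear maps $\mathcal T_j(t):\mathcal P_k\to\mathcal P_{k+j}$ and operators $D_l(t)\in\mathcal P_{l+1}$. Here $\mathcal T_{-1}=0$, $\mathcal T_0=1$, and the other $\mathcal T_j$ are sums of nested commutators. For $0\le j\le n$ they satisfy

$$
i[H_0,\mathcal T_jZ_w]+(\partial_t+i\,\mathrm{ad}_V)(\mathcal T_{j-1}Z_w)=\mathcal T_{j-1}\dot Z_w+\sum_{l=1}^j\mathcal T_{j-l}\,i[D_l,Z_w]. \tag{12}
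$$

The same appendix proves four bounds, with an absolute constant $C_0\ge1$, for $j\le n$ and $1\le l\le n$:

$$
\|\mathcal T_jB\|\le2\,[C_0\varepsilon(j+k)]^j\,\|B\|\qquad(B\in\mathcal P_k,\ j+k\le n+2), \tag{13}
$$

$$
\|\dot{\mathcal T}_nZ_w\|\le C\,[C_0\varepsilon(n+1)]^{n+1}\sqrt N, \tag{14}
$$

$$
|\mathcal T_jZ_w|_2\le C(j+2)\,[C_0\varepsilon(j+2)]^j, \tag{15}
$$

$$
\|[D_l,Z_w]\|\le C\,l^2\varepsilon^{-1}[C_0\varepsilon(l+1)]^l\,\omega_D\ell\beta\sqrt N . \tag{16}
$$

We set $c=1/(3eC_0)$. Then $C_0\varepsilon(n+2)\le1/e$, and consequently

$$
[C_0\varepsilon(j+2)]^j\le C_0\varepsilon(j+2)e^{1-j}\qquad(1\le j\le n).
$$

All the sums below are therefore bounded independently of $n$.

The dressed polarization is $Q=\sum_{j=0}^n\mathcal T_jZ_w$. Equation (13) gives

$$
\|Q-Z_w\|\le C\varepsilon\sqrt N,\qquad \|\mathcal D(Q-Z_w)\|\le C\varepsilon\sqrt N/T_{1x}, \tag{17}
$$

because $\mathcal D$ has norm at most $k/T_{1x}$ on $\mathcal P_k$. Summing Eq. (12) over $j$ yields the exact identity

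$$
\begin{aligned}
\dot Q+i[H,Q]-\dot Z_w={}&\sum_{j=1}^n\mathcal T_j\dot Z_w+\sum_{\substack{j\ge0,\ l\ge1\\ j+l\le n}}\mathcal T_j\,i[D_l,Z_w]\\
&+\big(\dot{\mathcal T}_nZ_w+i[V,\mathcal T_nZ_w]\big)+i[H_{\rm far},Q].
\end{aligned}
$$

We estimate its four terms in turn.

1. Since $|\dot w_i|\le2/T_{1x}$, Eq. (13) bounds the first by $C\varepsilon\sqrt N/T_{1x}$.
2. Equations (13) and (16) bound the second by $C\omega_D\ell\beta\sqrt N$.
3. Equations (11), (13) and (14) bound the third by $C(3C_0\varepsilon n)^{n+1}\sqrt N$, and $3C_0=1/(ec)$.
4. Since $H_{\rm far}\in\mathcal P_2$, the fourth is at most $|Q|_2\|H_{\rm far}\|$. Equation (15) gives $|Q|_2\le C$.

Together these give

$$
\|\dot Q+i[H,Q]-\dot Z_w\|\le C(\Lambda+\varepsilon/T_{1x})\sqrt N . \tag{18}
$$

The lattice also creates a small component perpendicular to the effective field. Using Eq. (5), one finds

$$
\mathcal DZ_w+S=\dot Z_w+\sum_iu_i\sigma_i^x,\qquad u_i=-\sin\theta_i\left[(\Gamma_i^x-\Gamma_i^z)w_i\cos\theta_i+\Gamma_i^z\right].
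$$

This component is compensated by $Y=\sum_i(u_i/\omega_i)\sigma_i^y$, for which $i[H_0,Y]=\sum_iu_i\sigma_i^x$. We have $|u_i|\le1/T_{1x}\le\varepsilon$, $|\dot u_i|\le C\varepsilon/T_{1x}$ and $|\dot\omega_i|\le\varepsilon$. With Eq. (11), this gives

$$
\|Y\|\le\varepsilon\sqrt N,\qquad \|\dot Y+i[V+H_{\rm far},Y]-\mathcal DY\|\le C\varepsilon\sqrt N/T_{1x}. \tag{19}
$$

By Eqs. (17)–(19), the operator $Q+Y$ solves Eq. (3) up to a residual $r$ with $\|r\|\le C(\Lambda+\varepsilon/T_{1x})\sqrt N$.

Finally, the difference $X-Q-Y$ is traceless. The commutator with $H$ preserves its norm, and $\mathcal D$ is self-adjoint and at most $-1/T_{1z}$ on traceless operators. Hence

$$
\|(X-Q-Y)(t)\|\le\|(X-Q-Y)(0)\|+t_*\sup_{t'\le t}\|r(t')\| .
$$

Since $\|Q+Y-Z_w\|\le C\varepsilon\sqrt N$ at both times, Eq. (7) follows.

## 5 Conclusion

The one-spin law used to interpret mechanical relaxation measurements has been derived for a dipolar solid of arbitrary size. The lowest-order estimate and the static local field of Ref. [3] are replaced by an error bound for the interacting dynamics. In a homogeneous field its cumulative part is exponentially small. In a gradient it acquires two terms that depend on the field difference between neighbouring spins, and not on the thickness of the sample.

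The result is asymptotic. The constant $c$ supplied by the proof is many orders of magnitude below one, and the gradient terms are probably far from optimal. Equation (7) therefore does not certify numerically the experiment of Ref. [3], where the r.f. field was only a few times the local field. It also gives no useful bound for two spin species mixed on the atomic scale, because $\ell$ is then large. Realistic constants, and an extension beyond first order in the polarization, remain open.

## Appendix A Dipolar couplings

Write $H_D=\frac12\sum J_{i\mu,j\nu}\sigma_i^\mu\sigma_j^\nu$, where the symmetric $3N\times3N$ matrix $J$ has vanishing diagonal blocks. Its largest singular value is denoted by $\|J\|_{\rm op}$. We have

$$
J=\frac{\omega_Da^3}8\,\mathsf K\otimes\mathrm{diag}(-1,-1,2),\qquad \mathsf K_{ij}=\frac{1-3\cos^2\vartheta_{ij}}{r_{ij}^3},\qquad \mathsf K_{ii}=0 .
$$

To bound $\mathsf K$ we use the smearing argument of Onsager and Griffiths [17]. Given real numbers $x_i$, surround site $i$ by a ball of volume $v=\pi a^3/6$ carrying the uniform magnetization $x_i/v$ along $z$. Call the total magnetization $m$. The balls do not overlap, so they interact as point dipoles, and each has the self-energy $2\pi x_i^2/3v$ in Gaussian units. Thus

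$$
\tfrac12\sum_{ij}\mathsf K_{ij}x_ix_j+\frac{2\pi}{3v}\sum_ix_i^2=2\pi\int\frac{k_z^2}{k^2}\,|\hat m(\mathbf k)|^2\,\frac{d^3k}{(2\pi)^3}.
$$

The right-hand side lies between $0$ and $2\pi\sum_ix_i^2/v$. The spectrum of $\mathsf K$ is therefore contained in $[-8/a^3,16/a^3]$, and $\|J\|_{\rm op}\le4\omega_D$.

The truncated interaction $H_D^R$ is obtained by multiplying each coupling by $\psi((\delta_i-\delta_j)/R)$, where

$$
\psi(x)=2(1-|x|)_+-(1-2|x|)_+ .
$$

This function equals $1$ for $|x|\le1/2$ and vanishes for $|x|\ge1$. Each of the two triangles is the Fourier transform of a probability measure. Multiplying the entries of $J$ by either one is thus an average of conjugations by diagonal unitary matrices. It follows that

$$
\|J^R\|_{\rm op}\le12\,\omega_D\quad\text{for every }R>0. \tag{A.1}
$$

The remainder $H_D-H_D^R$ involves only pairs with $r_{ij}>aR/2\beta$. At most $27(r/a)^3$ spins lie within a distance $r\ge a$ of a given spin. Summing over dyadic shells gives $\sum_{j:\,r_{ij}>r}(a/r_{ij})^6\le C\min\{1,(a/r)^3\}$. Distinct strings are orthogonal, so

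$$
\|H_D-H_D^R\|\le C\omega_D\sqrt N\,\min\{1,(\beta/R)^{3/2}\}. \tag{A.2}
$$

We now turn to commutators. Let $W=\sum h_{i\mu}\sigma_i^\mu+\frac12\sum J_{i\mu,j\nu}\sigma_i^\mu\sigma_j^\nu$, with any complex vectors $h_i$ and any complex symmetric $J$ with vanishing diagonal blocks. Then

$$
|W|_k\le k\left(2\max_i|h_i|+8\|J\|_{\rm op}\right). \tag{A.3}
$$

To prove this, let $\mathcal C_i^\mu=[\sigma_i^\mu,\cdot\,]$, which is self-adjoint. Let $b_i^\mu$ replace $\sigma_i^\mu$ by the identity in a string, and annihilate strings that do not contain $\sigma_i^\mu$. Half the anticommutator with $\sigma_i^\mu$ equals $b_i^\mu+b_i^{\mu\dagger}$. If $\pi_i$ projects on the strings that contain site $i$, then

$$
\sum_\mu(\mathcal C_i^\mu)^2=8\pi_i,\qquad \sum_\mu b_i^{\mu\dagger}b_i^\mu=\pi_i,
$$

and $\sum_i\pi_i$ counts the weight. The commutator with the two-spin part of $W$ is

$$
\sum J_{i\mu,j\nu}\,\mathcal C_i^\mu\,(b_j^\nu+b_j^{\nu\dagger}).
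$$

It maps $\mathcal P_k$ into $\mathcal P_{k+1}$. For $A\in\mathcal P_k$ and $B\in\mathcal P_{k+1}$,

$$
\Big|\sum J_{i\mu,j\nu}(\mathcal C_i^\mu B,b_j^\nu A)\Big|\le\|J\|_{\rm op}\Big(\sum\|\mathcal C_i^\mu B\|^2\Big)^{1/2}\Big(\sum\|b_j^\nu A\|^2\Big)^{1/2}\le4k\|J\|_{\rm op}\|A\|\|B\|,
$$

where we used $8k(k+1)\le16k^2$. Operators on different sites commute, so the term with $b^\dagger$ obeys the same bound with the roles of $A$ and $B$ exchanged. The one-spin part preserves the weight, and its $i$-th term has norm at most $2|h_i|$ and acts only on the range of $\pi_i$. It therefore contributes at most $2k\max|h_i|$. This proves Eq. (A.3).

The tilt does not change $\|J\|_{\rm op}$ at real times. Equation (11) thus follows from Eqs. (A.1)–(A.3).

## Appendix B Adiabaticity

This appendix establishes Eqs. (12)–(16).

**Complex times.** In the strip of Eq. (4) one has $|\mathrm{Im}\,\varphi|\le1/4$. Hence $\mathrm{Re}\,\omega_i^2\ge15/16$ and $|\delta_i-\varphi|\le|\omega_i|$. The functions $\omega_i$ and $\theta_i$ are analytic there, and

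$$
|\omega_i|\ge\frac{\sqrt{15}}4,\qquad |\omega_i-\omega_j|\le|\delta_i-\delta_j|,\qquad |\dot\theta_i|=\frac{|\dot\varphi|}{|\omega_i|^2}\le\frac{16}{15}\varepsilon .
$$

In particular $|\mathrm{Im}\,\theta_i|\le4/15$, so each rotation matrix has norm at most $e^{4/15}<\sqrt2$. The tilt therefore multiplies $\|J^R\|_{\rm op}$, and the norm $\|\cdot\|$ of any two-spin operator, by at most $2$. The bound $|V|_k\le C\varepsilon k$ holds throughout the strip, whatever the truncation.

**Small denominators.** We use the orthogonal strings built from $\sigma^z,\sigma^+,\sigma^-$, to which we assign the charges $e_i=0,1,-1$. A string is *neutral* if $\sum e_i=0$. The projection on neutral strings is denoted by $\Pi$.

An operator is *of order* $j$ if each of its strings has weight at most $j+1$ and involves offsets that differ by at most $jR$. Thus $V$ is of order $1$. Only overlapping strings can fail to commute, so orders add under commutation. For the same reason, the commutator with an operator of order $j$ maps $\mathcal P_k$ into $\mathcal P_{k+j}$.

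Each string is an eigenvector of $\mathrm{ad}_{H_0}$, with eigenvalue $E=\sum e_i\omega_i$. For a non-neutral string of order $j\le n+1$, comparing all the $\omega_i$ with one of them gives

$$
|E|\ge\sqrt{15}/4-(n+2)^2R>1/2 .
$$

Let $\mathcal J$ multiply such a string by $i/E$, so that $i[\mathcal JA,H_0]=A$. This map preserves analyticity in $t$.

We need one published result. Bhatia, Davis and Koosis [18] showed that there is a function $f$ on $\mathbb R^2$, with $\int|f|<3$, such that

$$
\int f(s)\,e^{i(s_1\mathrm{Re}\,z+s_2\mathrm{Im}\,z)}\,d^2s=1/z\qquad\text{for }|z|\ge1 .
$$

Taking $z=2E$ expresses $\mathcal J$ as a superposition, of total mass below $6$, of conjugations by $\exp[\,i\sum_j(s_1\mathrm{Re}\,\omega_j+s_2\mathrm{Im}\,\omega_j)\sigma_j^z\,]$. Likewise, $\Pi$ is an average of conjugations by global rotations about $z$. All these unitaries are products of one-spin rotations, so they preserve $\|\cdot\|$ and every $|\cdot|_k$. In each of these seminorms, $\Pi$ has norm at most $1$ and $\mathcal J$ has norm at most $6$.

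**Recursion.** Introduce a formal parameter $\lambda$ and series $\chi=\sum_{j\ge1}\lambda^j\chi_j$, and similarly $G$, $M$ and $D$. Put $\mathcal A=i\,\mathrm{ad}_\chi$ and $\Phi(x)=(e^x-1)/x$. Define

$$
M=\lambda e^{\mathcal A}V+(\Phi(\mathcal A)-1)G-\lambda\Phi(\mathcal A)\dot\chi,
$$

$$
D_j=\Pi M_j,\qquad G_j=D_j-M_j,\qquad \chi_j=\mathcal JG_j . \tag{B.1}
$$

The coefficient $M_j$ involves only coefficients of lower index. These equations therefore determine analytic operators of order $j$ for all $j\le n+1$.

Since $G=\mathcal AH_0$, we have $e^{\mathcal A}H_0=H_0+\Phi(\mathcal A)G$. The derivative of an exponential gives $e^{\mathcal A}\partial_te^{-\mathcal A}=\partial_t-i\,\mathrm{ad}_{\Phi(\mathcal A)\dot\chi}$. Using $G+M=D$, we obtain, through order $n+1$ in $\lambda$,

$$
e^{\mathcal A}\left(\lambda\partial_t+i\,\mathrm{ad}_{H_0+\lambda V}\right)e^{-\mathcal A}=\lambda\partial_t+i\,\mathrm{ad}_{H_0+D}.
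$$

Define the $\mathcal T_j$ by $e^{-\mathcal A}=\sum_j\lambda^j\mathcal T_j$. Multiply the last identity on the left by $e^{-\mathcal A}$ and apply it to $Z_w$, which commutes with $H_0$. The coefficient of $\lambda^j$ is Eq. (12).

**Size of the coefficients.** It is convenient to run the recursion at the same time for two perturbations $V$ and $V'$, truncated at two values not exceeding $R$. Every operator $A$ then has a partner $A'$. Choose $\eta>0$ with $\sup_t\|V-V'\|\le\varepsilon\eta$ in the strip.

Fix an integer $K$ with $2\le K\le n+2$. For a pair of order $j\le K-1$, put

$$
\langle A\rangle_j=\sup_{|\mathrm{Im}\,t|<(1-j/K)/4\varepsilon}\left[\,2\max(|A|_{K-j},|A'|_{K-j})+\eta^{-1}\|A-A'\|\,\right].
$$

Then $\langle V\rangle_1\le C\varepsilon K$. Moreover, when $i+j\le K-1$ and $j+1\le K-1$ respectively,

$$
\langle[A,B]\rangle_{i+j}\le\langle A\rangle_i\langle B\rangle_j,\qquad \langle\dot A\rangle_{j+1}\le4\varepsilon K\langle A\rangle_j . \tag{B.2}
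$$

The second inequality is Cauchy's estimate. For the first, let $A$ and $B$ have orders $i$ and $j$. The Jacobi identity gives

$$
|[A,B]|_{K-i-j}\le2|A|_{K-i}|B|_{K-j}.
$$

Since $B-B'\in\mathcal P_{K-i}$ and $A-A'\in\mathcal P_{K-j}$, we also have

$$
\|[A,B]-[A',B']\|\le|A|_{K-i}\|B-B'\|+|B'|_{K-j}\|A-A'\| .
$$

These two bounds imply the first inequality in Eq. (B.2).

Let $\xi=1/(C_0\varepsilon K)$ and $m_p=\sum_{j\le p}\xi^j\langle M_j\rangle_j$, with $m_0=0$. By Eq. (B.1), the corresponding sums for $G$ and $\chi$ are at most $2m_p$ and $12m_p$. Writing $m=m_{p-1}$, Eq. (B.2) gives

$$
m_p\le e^{12m}\xi\langle V\rangle_1+2m\,[\Phi(12m)-1]+4\varepsilon K\xi\,(e^{12m}-1).
$$

If $m\le1/48$, the right-hand side is at most $24m^2+C/C_0\le1/96+C/C_0$. We fix $C_0$ so large that $C/C_0\le1/96$. By induction $m_{K-1}\le1/48$, and therefore

$$
\sum_{j<K}\xi^j\langle\chi_j\rangle_j\le\tfrac14,\qquad \langle D_l\rangle_l\le\xi^{-l}\quad(l<K). \tag{B.3}
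$$

The recursion itself does not involve $K$, so we may choose $K$ separately for each estimate.

Expanding $e^{-\mathcal A}$ and using Eq. (B.3) gives $\|\mathcal T_jB\|\le e^{1/4}\xi^{-j}\|B\|$ for $B\in\mathcal P_{K-j}$. With $K=j+k$, this is Eq. (13). For $j=n$ and $K=n+1$, the same bound holds in a strip of half-width $1/(4\varepsilon K)$, and Cauchy's estimate gives Eq. (14).

For Eq. (15), freeze the $w_i$ at their current values and regard $(Z_w,Z_w)$ as a pair of order $0$. Equation (A.3) gives $\langle Z_w\rangle_0\le4K$. Equations (B.2) and (B.3) then give $\langle\mathcal T_jZ_w\rangle_j\le4Ke^{1/4}\xi^{-j}$, and we take $K=j+2$.

**Spin diffusion.** It remains to prove Eq. (16). If $\beta=0$, all the $w_i$ are equal by Eq. (6), and the neutral operator $D_l$ commutes with $Z_w$.

Otherwise, let $R_k=2^{-k}R$. Let $V^{(k)}$ and $D_l^{(k)}$ be the operators obtained with truncation $R_k$, so that $D_l^{(0)}=D_l$. By Eq. (A.2), the pair $(V^{(k)},V^{(k+1)})$ admits

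$$
\eta=C\varepsilon^{-1}\omega_D\sqrt N\min\{1,(\beta/R_k)^{3/2}\}.
$$

Equation (B.3), with $K=l+1$, then gives

$$
\|D_l^{(k)}-D_l^{(k+1)}\|\le\eta\,[C_0\varepsilon(l+1)]^l .
$$

Every string in this difference is neutral, has weight at most $l+1$, and involves offsets that differ by at most $lR_k$. Commutation with $Z_w$ multiplies it by $-2\sum e_iw_i$. By neutrality, a common constant may be subtracted from the $w_i$. Equation (6) therefore bounds this factor in modulus by $2l(l+1)\ell R_k$.

For large $k$, each string of $D_l^{(k)}$ involves a single value of the offset, so that $[D_l^{(k)},Z_w]=0$. We may thus sum the differences over $k$:

$$
\|[D_l,Z_w]\|\le C\,l^2\varepsilon^{-1}[C_0\varepsilon(l+1)]^l\,\omega_D\ell\sqrt N\sum_{k\ge0}R_k\min\{1,(\beta/R_k)^{3/2}\}.
$$

The terms of the last sum decrease geometrically on both sides of $R_k=\beta$, so it is at most $C\beta$. This proves Eq. (16).
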